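\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\LL{{\mathbb L}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the central limit theorem for Markov random fields without mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an ergodic Markov random field on $\Z^d$, we show that Gordin's growth condition, or mere tightness along one sequence of boxes, forces the partial sums to split into an asymptotically normal part and a function of the boundary. No mixing, moment, symmetry or positivity assumption is made. We deduce that for every bounded interaction of finite range, at almost every temperature and in every ergodic phase, the energy satisfies the central limit theorem conditionally on the boundary. We also prove that the maximum likelihood estimator is asymptotically normal for almost every value of the parameter. The results cover repulsive Gibbs point processes and pair interactions decaying faster than $|x|^{-2d}$. Examples show that neither the boundary term nor the exceptional parameters can be removed.
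\end{abstract}

\textit{Keywords:} Central limit theorem; Markov random fields; Gibbs measures; projective criteria; maximum likelihood.

\smallskip

\textit{MSC2020:} 60F05; 60G60; 62M40; 82B20.

\section{Introduction and main results}

Let $(X_i)_{i\in\Z}$ be a stationary ergodic sequence of centered integrable random variables, adapted to a stationary filtration $(\F_i)_{i\in\Z}$. Our starting point is a result of Gordin \cite{Go73} in which no second moment is assumed.

\begin{theorem}[Gordin] If $\sum_{i\ge0}\E(X_i|\F_0)$ converges in $\LL^1$ and $\liminf_n n^{-1/2}\E|X_1+\dots+X_n|<\infty$, then $n^{-1/2}(X_1+\dots+X_n)$ has a centered, possibly degenerate, normal limit.
\end{theorem}

The two hypotheses have separate roles. The projective one splits the sum into a martingale and two end terms. The growth condition makes the martingale square integrable \cite{EJ85}. Lin, Merlev\`ede and Voln\'y \cite{LMV22} examined what remains of this scheme for fields with completely commuting filtrations. They found that square integrability survives, but that the end terms, now carried by the faces of a box, can contribute to the limit.

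Gibbs fields, which motivate much of the theory, do not in general come with commuting filtrations, and projective conditions are available for them only in special regimes. What they have is the Markov property. We show that this property can replace the projective condition altogether, provided the boundary term is kept. We then show that the growth condition holds automatically at almost every temperature.

Let $E$ be a standard Borel space, $(\xi_x)_{x\in\Z^d}$ the coordinates of $\Omega=E^{\Z^d}$, $(T_x)$ the shifts, and $\p$ a stationary probability. Unless otherwise stated, {\it $\p$ is ergodic for the $\Z^d$ action}; the generators need not be ergodic. Put $\F_A=\sigma(\xi_x,\,x\in A)$. For finite $\Lambda$, write $\p_\Lambda$, $\E_\Lambda$ and $\Var_\Lambda$ for probability, expectation and variance given $\F_{\Lambda^c}$. Distances are in the sup norm, and $\Lambda^r$ is the $r$-neighbourhood of $\Lambda$. The field is {\it Markov} with range $r\ge1$ if, for every finite $\Lambda$, the law of $\xi_\Lambda$ under $\p_\Lambda$ depends only on $\xi_{\Lambda^r\setminus\Lambda}$.

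A {\it statistic} is a family $(f_A)$, indexed by the nonempty sets of diameter at most $r$, such that $f_A$ is $\F_A$-measurable and $f_{A+x}=f_A\circ T_x$. Let
\[
S_\Lambda=\sum_{A\cap\Lambda\ne\emptyset}f_A\,,\qquad M_\Lambda=S_\Lambda-\E_\Lambda S_\Lambda\,,\qquad V(\Lambda)=\E\Var_\Lambda(S_\Lambda)\in[0,\infty]\,,
\]
where $M_\Lambda$ is defined whenever $S_\Lambda$ is almost surely $\p_\Lambda$-integrable. Taking $f_{\{x\}}=g(\xi_x)$ and the other terms equal to zero gives the usual partial sums. For $n=(n_1,\dots,n_d)$ let $\Lambda_n=\prod_q\{1,\dots,n_q\}$ and $|n|=\prod_qn_q$. The index $\Lambda_n$ is abbreviated to $n$, as in $S_n$, $M_n$, $\E_n$, and $n\to\infty$ means $\min_qn_q\to\infty$.

\begin{theorem}\label{main} For every ergodic Markov field and every real statistic,
\begin{equation}\label{theta}
\theta^2:=\lim_{n\to\infty}\frac{V(\Lambda_n)}{|n|}=\sup_k\frac{V(\Lambda_k)}{\prod_q(k_q+r)}
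\end{equation}
exists in $[0,\infty]$. The following are equivalent.
\begin{itemize}
\item[(i)] $\theta^2<\infty$.
\item[(ii)] For some $\F_{\Lambda_n^c}$-measurable variables $c_n$, the variables $(S_n-c_n)/\sqrt{|n|}$ are tight along some sequence $n\to\infty$.
\item[(iii)] The $M_n$ are well defined and, for some $\sigma\in[0,\infty)$ and all $t\in\R$,
\[
\E_n\exp\big(itM_n/\sqrt{|n|}\big)\to e^{-\sigma^2t^2/2}\quad\text{in probability as }n\to\infty\,.
\]
\end{itemize}
In this case $\sigma=\theta$, and $\Var_n(S_n)/|n|\to\theta^2$ in $\LL^1$.
\end{theorem}

Gordin's theorem therefore takes the following form in any dimension.

\begin{corollary}\label{cor} For an ergodic Markov field, assume that $\liminf_{n\to\infty}\E|S_n|/\sqrt{|n|}<\infty$. Then $\theta<\infty$, and $S_n/\sqrt{|n|}$ converges in distribution if and only if $\E_nS_n/\sqrt{|n|}$ does. If the latter has limit $\nu$, the former has limit ${\mathcal N}(0,\theta^2)*\nu$. In particular $S_n/\sqrt{|n|}$ converges to ${\mathcal N}(0,\theta^2)$ as soon as $\|\E_nS_n\|_1=o(\sqrt{|n|})$.
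\end{corollary}

The closest earlier results concern $d=1$. Peligrad \cite{Pe20} proved the central limit theorem for $S_n-\E(S_n|\xi_0,\xi_n)$ when the chain is totally ergodic and $\sup_n\E S_n^2/n<\infty$. The blocking in our proof of (i)$\Rightarrow$(iii) is a spatial version of hers. For irreducible aperiodic chains, Brown, Rosenthal and Zhou \cite{BRZ26} recently showed that tightness of the whole sequence $S_n/\sqrt n$ is equivalent to the central limit theorem. That equivalence fails for general Markov fields (Section \ref{exbdry}). The next criterion, which has a one-dimensional counterpart in \cite{Pe20}, is one way of discarding the boundary term.

\begin{proposition}\label{crit} For an ergodic Markov field, let $S_\Lambda=\sum_{x\in\Lambda}g(\xi_x)$ with $g(\xi_0)$ centered and in $\LL^2$. Let $Q_m=\{-m,\dots,m\}^d$ and $\delta(m)=\|\E_{Q_m}g(\xi_0)\|_2$. If $\sum_mm^{d-1}\delta(m)^2<\infty$, then $\theta<\infty$ and $S_n/\sqrt{|n|}$ converges in distribution to ${\mathcal N}(0,\theta^2)$.
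\end{proposition}

We turn to Gibbs fields. Let $\lambda$ be a probability on $E$, $(w_A)$ a nonnegative statistic, $(f_A)$ a statistic with values in $\R^p$, and $\Theta\subset\R^p$ an open convex set. For $h\in\Theta$ and a boundary condition $\tau$, consider the kernel
\begin{equation}\label{kernel}
\gamma_\Lambda^h(d\xi_\Lambda|\tau)=\frac{e^{h\cdot S_\Lambda}\prod_{A\cap\Lambda\ne\emptyset}w_A}{Z_\Lambda(h,\tau)}\,\lambda^{\otimes\Lambda}(d\xi_\Lambda)\,,\qquad \xi_{\Lambda^c}=\tau_{\Lambda^c}\,.
\end{equation}
We assume that the normalizing constants are positive and finite, and that the pressure $\psi:\Theta\to\R$ exists, in the sense that along cubes
\begin{equation}\label{press}
\sup_\tau\big|\,|n|^{-1}\log Z_n(h,\tau)-\psi(h)\big|\to0\qquad\text{for each }h\in\Theta\,.
\end{equation}
This is automatic for bounded interactions (Section \ref{exbdd}). A {\it Gibbs measure with parameter $h$} is a probability whose conditional laws $\p_\Lambda$ are given by \eqref{kernel}. Such a measure is Markov. Call $h$ {\it regular} if $\psi$ is differentiable at $h$ and
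\[
D(t):=\psi(h+t)-\psi(h)-t\cdot\nabla\psi(h)=O(|t|^2)\quad\text{as }t\to0\,.
\]
Since $\psi$ is convex, Alexandrov's theorem \cite[Section 6.4]{EG92} shows that it has a second order expansion at almost every point. Hence {\it Lebesgue almost every $h$ is regular}.

\begin{theorem}\label{gibbs} Let $h$ be regular and let $\p$ be any ergodic Gibbs measure with parameter $h$. Then the matrices $\E\Cov_n(S_n)/|n|$ have a finite limit $\Sigma$, and for every $u\in\R^p$,
\begin{equation}\label{mgf}
\E_n\exp\big(u\cdot M_n/\sqrt{|n|}\big)\to\exp\big(\tfrac12u\cdot\Sigma u\big)\quad\text{in probability.}
\end{equation}
Moreover $M_n/\sqrt{|n|}$ converges in distribution to ${\mathcal N}(0,\Sigma)$. If $\psi$ has a second order expansion at $h$, then $\Sigma\le\nabla^2\psi(h)$.
\end{theorem}

In other words, $S_n$ is asymptotically normal under the finite volume measure $\gamma_n^h(\cdot|\tau)$, for a set of boundary conditions $\tau$ whose probability tends to one. We do not claim that $\Sigma=\nabla^2\psi(h)$.

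Central limit theorems for Gibbs fields have been derived from weak dependence \cite{Bo82,De98}, from the FKG inequalities \cite{Ne80}, and from the location of the zeros of the partition function \cite{IS79,DGTT21}. They give a deterministic centering, but each needs a special regime or a special structure. The theorems of Guyon and K\"unsch \cite{GK92} and of Comets and Jan\v zura \cite{CJ98} hold regardless of phase transitions. They concern sums in which each term is centered given its own neighbours, such as the pseudo-likelihood score, and so do not apply to $M_n$.

The variable $M_n$ is the score of the true likelihood. Observe one configuration on $\Lambda_n^r$ and put
\[
L_n(g)=g\cdot S_n-\log Z_n(g,\xi)\,,\qquad I_n(g)=-\nabla^2L_n(g)\,,\qquad g\in\Theta\,.
\]
Consistency of the maximum likelihood estimator is known in great generality \cite{Co92,DL17}. To our knowledge, its asymptotic normality had been proved only under weak dependence or for particular models; see \cite{Ma84,Je93} and the discussion in \cite{DL17}. We need only the identifiability condition
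\begin{equation}\label{ident}
\text{for each }u\ne0\text{ there is a box }\Lambda\text{ with }\E\Var_\Lambda(u\cdot S_\Lambda)>0\,.
\end{equation}

\begin{theorem}\label{mle} Under the assumptions of Theorem \ref{gibbs} and \eqref{ident}, $\Sigma$ is invertible. With probability tending to one, $L_n$ has a unique maximizer $\hat h_n$, and in distribution
\[
\sqrt{|n|}\,(\hat h_n-h)\to{\mathcal N}(0,\Sigma^{-1})\,,
\]
\begin{equation}\label{stud}
I_n(\hat h_n)^{1/2}(\hat h_n-h)\to{\mathcal N}(0,{\rm Id})\,,\qquad 2\big(L_n(\hat h_n)-L_n(h)\big)\to\chi^2_p\,.
\end{equation}
The limits \eqref{stud} also hold for every stationary Gibbs measure with parameter $h$ whose ergodic components satisfy \eqref{ident}.
\end{theorem}

Thus the classical confidence regions are asymptotically valid outside a null set of parameters, whichever phase produced the data. Theorems \ref{gibbs} and \ref{mle} are extended to interactions of infinite range in Section \ref{long}.

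\section{Examples}

\subsection{Bounded interactions}\label{exbdd}

Suppose that $f_A$ and $\log w_A$ are bounded. Then \eqref{press} holds with $\Theta=\R^p$ \cite[Theorem 15.30]{Ge11}. The finite dimensional marginals of a Gibbs measure are equivalent to those of $\lambda^{\otimes\Z^d}$. So \eqref{ident} depends neither on $h$ nor on the phase, and says that distinct parameters give distinct kernels.

Take $p=1$, $w_A=1$, and for $-f_A$ any bounded potential of finite range. Then $h$ is the inverse temperature, and Theorem \ref{gibbs} applies to the energy at almost every temperature. This includes Potts and $O(N)$ models with couplings of arbitrary signs, frustrated many-body models, and lattice gauge theories with compact group, in every dimension.

\subsection{Hard spheres and repulsive point processes}

Cut $\R^d$ into unit cells. Let $E$ be the set of finite configurations in a cell and $\lambda$ the Poisson law of intensity one. Consider the activity $e^{h_0}$ and the pair potential $\varphi_0+\sum_{j=1}^{p-1}h_j\varphi_j$. The $\varphi_j$ are even, nonnegative and compactly supported; $\varphi_0$ may take the value $+\infty$ and the others are bounded. Let $\Theta=\R\times(0,\infty)^{p-1}$. Hard spheres and the Strauss process are of this form. Assigning each point and each pair to the cells containing it gives the representation \eqref{kernel}.

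Let $\Lambda'$ be the set of cells of $\Lambda$ at distance more than $r$ from $\Lambda^c$. Since the potential is nonnegative,
\[
e^{-|\Lambda|}\le e^{-|\Lambda\setminus\Lambda'|}Z_{\Lambda'}(h,\emptyset)\le Z_\Lambda(h,\tau)\le Z_\Lambda(h,\emptyset)\le\exp(e^{h_0}|\Lambda|)\,,
\]
and $\log Z_\Lambda(h,\emptyset)$ is subadditive. This gives \eqref{press}. Condition \eqref{ident} holds if $\varphi_1,\dots,\varphi_{p-1}$ are linearly independent modulo null sets on $\{\varphi_0<\infty\}$: compare configurations with zero, one and two points, all in $\Lambda'$. In particular, at almost every activity, the number of hard spheres in a large box has a nondegenerate normal limit conditionally on the outside, in every ergodic phase.

\subsection{Examples where the boundary term is not negligible}\label{exbdry}

The first example adapts one of Wang and Woodroofe \cite{WW13}. Let $d=2$ and $\xi_{(i,j)}=(\epsilon_{ij},a_i,b_j)$, where all these variables are independent random signs. The field is ergodic and Markov with $r=1$. Let $f_{\{(i,j)\}}=\epsilon_{ij}+a_ib_j$. Then $\E S_n^2=2|n|$ and $M_n=\sum\epsilon_{ij}$. However, $S_n/\sqrt{|n|}$ converges to $N_1+N_2N_3$, with $N_1,N_2,N_3$ independent standard normal variables, and this law is not normal.

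The boundary term can also matter on a whole interval of temperatures. In $\Z^3$, put a planar Ising model with $\beta>\beta_c$ on each horizontal plane, with no vertical coupling. Choose the plus or the minus phase independently and with equal probabilities in each plane. This is an ergodic Gibbs measure. Consider the coboundary $f_{\{x,x+e_3\}}=\xi_{x+e_3}-\xi_x$. On a cube of side $n$, its sum is the difference of the magnetizations of two faces lying outside the cube. Divided by $n^2$, this sum has a nonconstant limit in distribution.

Adding this coboundary to the energy changes neither the kernels \eqref{kernel} nor $M_n$. But the two resulting sums cannot both be tight at scale $n^{3/2}$ around constants. Hence Theorem \ref{gibbs} is false with a deterministic centering.

\subsection{An example of an exceptional parameter}

Consider the planar Ising model with fixed $\beta>\beta_c$ and unknown external field $h$, so that $S_n=\sum_{x\in\Lambda_n}\xi_x$. Let $\p$ be the plus phase at $h=0$, with magnetization $m>0$. On a square of side $n$, flipping the boundary condition changes $\log Z_n$ by at most $8\beta n$. By symmetry and Jensen's inequality, for $g>0$,
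\[
\log Z_n(-g,\xi)\ge\log Z_n(g,\xi)-8\beta n\ge\log Z_n(0,\xi)+g\,\E_nS_n-8\beta n\,.
\]
Both $S_n/n^2$ and $\E_nS_n/n^2$ tend to $m$ in $\LL^1$. Hence, for $u>0$,
\[
L_n(-u/n)-L_n(0)\le n\big(8\beta-2mu+o_\p(1)\big)\,.
\]
By concavity, $\p(n\hat h_n\le-u)\to0$ whenever $u>4\beta/m$. So $n\hat h_n$ has no nondegenerate normal limit, and Theorem \ref{mle} cannot hold for all parameters. The mechanism is the competition between the boundary and a field of order $1/n$, studied in \cite{SS96}.

\section{Proofs}

\subsection{Two lemmas}

The first lemma is the observation behind Besag's coding method \cite{Be74}.

\begin{lemma}\label{sep} Let the field be Markov. Let $B_1,\dots,B_m$ be subsets of a finite set $\Lambda$ at mutual distances greater than $r$, and let $\G=\F_{(\cup_jB_j)^c}$. Then $S_\Lambda-\sum_jS_{B_j}$ is $\G$-measurable, and for bounded $\F_{B_j^r}$-measurable variables $g_j$,
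\[
\E\Big(\prod_jg_j\,\Big|\,\G\Big)=\prod_j\E_{B_j}g_j\,.
\]
\end{lemma}

\noindent{\bf Proof.} A set of diameter at most $r$ meets at most one $B_j$, which gives the first claim. By the Markov property, $\E_{B_j}g_j$ is $\F_{B_j^r\setminus B_j}$-measurable, hence $\G$-measurable. For $i\ne j$, the variable $g_i$ is $\F_{B_j^c}$-measurable. Conditioning successively on $\F_{B_1^c},\dots,\F_{B_m^c}$ gives the formula. \hfill$\square$

\medskip

Thus the $S_{B_j}$ are independent given $\G$, and $S_{B_j}$ has the same conditional law as under $\p_{B_j}$. The formula of total variance gives, in $[0,\infty]$,
\begin{equation}\label{super}
\Var_\Lambda(S_\Lambda)\ge\sum_j\E_\Lambda\Var_{B_j}(S_{B_j})\,.
\end{equation}
Whenever $M_\Lambda$ is defined,
\begin{equation}\label{dec}
M_\Lambda=\sum_jM_{B_j}+\E(M_\Lambda|\G)\,.
\end{equation}
If $V(\Lambda)<\infty$, the terms of \eqref{dec} are orthogonal, so that
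\begin{equation}\label{pyth}
\Big\|M_\Lambda-\sum_jM_{B_j}\Big\|_2^2=V(\Lambda)-\sum_jV(B_j)\,.
\end{equation}

We shall place the $B_j$ on a grid. Fix a box $\Lambda_k$ and a gap $\ell\ge1$. Let $\Gamma=\prod_q(k_q+\ell)\Z$, a subgroup of index $N=\prod_q(k_q+\ell)$. For $s\in\Z^d$ let
\[
J_n(s)=\{x\in s+\Gamma:\ \Lambda_k+x\subset\Lambda_n\}\,.
\]
The {\it blocks} $\Lambda_k+x$, $x\in J_n(s)$, are at mutual distances greater than $\ell$, and their number is equivalent to $|n|/N$. The action of $\Gamma$ need not be ergodic. We get round this by using all the positions $s$ of the grid. Let ${\mathcal I}$ be the $\sigma$-algebra of $\Gamma$-invariant events, and for $g\in\LL^1$ put
\[
\bar g=N^{-1}\E(g|{\mathcal I})\,,\qquad g^*=\max_{s\in\Z^d/\Gamma}\bar g\circ T_s\,.
\]

\begin{lemma}\label{erg} The variable $g^*$ is almost surely constant and $g^*\ge\E g/N$. For each $s$, the variable $\bar g\circ T_s$ is measurable, up to null sets, with respect to every $\F_{\Lambda^c}$ with $\Lambda$ finite, and
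\[
|n|^{-1}\sum_{x\in J_n(s)}g\circ T_x\to\bar g\circ T_s\quad\text{in }\LL^1\,.
\]
\end{lemma}

\noindent{\bf Proof.} The variable $g^*$ is invariant under $\Z^d$ and dominates $\bar g$. A $\Gamma$-invariant event can be approximated by local events, and these can be translated out of $\Lambda$ by elements of $\Gamma$. The convergence is the mean ergodic theorem for $\Gamma$. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}

We use grids with $\ell=r$. Let $\theta_k^2=V(\Lambda_k)/N$. Taking expectations in \eqref{super} gives $\liminf_nV(\Lambda_n)/|n|\ge\theta_k^2$ for every $k$. On the other hand, $\limsup_nV(\Lambda_n)/|n|=\limsup_n\theta_n^2\le\sup_k\theta_k^2$. This proves \eqref{theta}. The implication (iii)$\Rightarrow$(ii) is obtained with $c_n=\E_nS_n$.

\medskip

\noindent{\it Proof of (ii)$\Rightarrow$(i).} We show that, for all $t\ne0$,
\begin{equation}\label{spread}
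\limsup_{n\to\infty}\E\big|\E_ne^{itS_n/\sqrt{|n|}}\big|\le e^{-\theta^2t^2/4}\,.
\end{equation}
Fix $k$ and $R>0$. Let $\nu$ be the random law of $S_k$ under $\p_k$, with characteristic function $\phi$, and put
\[
g=\frac12\iint(a-b)^2{\bf 1}_{\{|a-b|\le R\}}\,\nu(da)\nu(db)\,.
\]
Since $1-\cos y\ge y^2/4$ on $[-1,1]$, we have $1-|\phi(u)|^2\ge u^2g/2$ for $|u|\le1/R$. Therefore $|\phi(u)|\le e^{-u^2g/4}$ for such $u$. By Lemma \ref{sep}, for every $s$ and all large $n$,
\[
\big|\E_ne^{itS_n/\sqrt{|n|}}\big|\le\E_n\exp\Big(-\frac{t^2}{4|n|}\sum_{x\in J_n(s)}g\circ T_x\Big)\,.
\]
By Lemma \ref{erg}, the right-hand side tends in $\LL^1$ to $\exp(-t^2\bar g\circ T_s/4)$. The left-hand side does not depend on $s$, so we may take the minimum over the finitely many cosets. The upper limit in \eqref{spread} is thus at most $\exp(-t^2g^*/4)\le\exp(-t^2\E g/(4N))$. As $R\to\infty$, $\E g$ increases to $V(\Lambda_k)$. Optimizing over $k$ gives \eqref{spread}.

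Under (ii), there is $t\ne0$ such that $|\E\exp(it(S_n-c_n)/\sqrt{|n|})|\ge1/2$ along the given sequence. This modulus is at most the expectation in \eqref{spread}. Hence $\theta<\infty$.

\medskip

\noindent{\it Proof of (i)$\Rightarrow$(iii).} By \eqref{theta}, $V(\Lambda_k)$ is finite for every $k$. Fix $k$ and let now $g=\Var_k(S_k)$. By \eqref{super} and Lemma \ref{erg}, $\E(\bar g\circ T_s-\Var_n(S_n)/|n|)_+\to0$ for each $s$. Hence
\begin{equation}\label{lower}
\E\big(g^*-\Var_n(S_n)/|n|\big)_+\to0\,.
\end{equation}
The mean of $\Var_n(S_n)/|n|$ tends to $\theta^2$, so $\theta_k^2\le g^*\le\theta^2$. Since $\theta_k^2$ can be made arbitrarily close to $\theta^2$, \eqref{lower} shows that $\Var_n(S_n)/|n|\to\theta^2$ in $\LL^1$. We also get $\bar g\le\theta^2$, and therefore
\begin{equation}\label{eta}
\E|\bar g-\theta^2|=\theta^2-\theta_k^2\,.
\end{equation}

Let $W_n=|n|^{-1/2}\sum_{x\in J_n(0)}M_k\circ T_x$, and let $\G_n$ be generated by the coordinates outside the blocks. Given $\G_n$, the summands are independent and centered. The sum of their conditional variances tends to $\bar g$ in $\LL^1$. For each $\epsilon>0$, the conditional Lindeberg sum has expectation at most
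\[
\E\big(M_k^2{\bf 1}_{\{|M_k|>\epsilon\sqrt{|n|}\}}\big)\to0\,.
\]
Applying Lindeberg's theorem along almost surely convergent subsequences, we obtain
\[
\E(e^{itW_n}|\G_n)\to e^{-t^2\bar g/2}\quad\text{in }\LL^1\,.
\]
By \eqref{pyth}, $\|M_n/\sqrt{|n|}-W_n\|_2^2\to\theta^2-\theta_k^2$. Since $\F_{\Lambda_n^c}\subset\G_n$, these facts and \eqref{eta} yield
\begin{equation}\label{final}
\limsup_{n\to\infty}\big\|\E_ne^{itM_n/\sqrt{|n|}}-e^{-\theta^2t^2/2}\big\|_1\le|t|(\theta^2-\theta_k^2)^{1/2}+\frac{t^2}2(\theta^2-\theta_k^2)\,.
\end{equation}
Letting $k\to\infty$ proves (iii) with $\sigma=\theta$.

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{crit}}

The assumption of the corollary gives (ii) with $c_n=0$. By (iii),
\[
\E e^{itS_n/\sqrt{|n|}}-e^{-\theta^2t^2/2}\,\E e^{it\E_nS_n/\sqrt{|n|}}\to0\,,
\]
and L\'evy's continuity theorem gives the corollary.

For the proposition, fix $m$ and write $g(\xi_0)=Y+Y'$ with $Y'=\E_{Q_m}g(\xi_0)$. Both terms are $\F_{Q_{m+r}}$-measurable. For $j\ge m+r$ and $|x|>2j+r$, Lemma \ref{sep} applied to $Q_j$ and $Q_j+x$ gives $|\E(Y'\,Y'\circ T_x)|\le\delta(j)^2$. For the remaining $x$ we use the bound $\delta(m)^2$. Hence
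\[
\sum_x|\E(Y'\,Y'\circ T_x)|\le\epsilon_m:=C\Big(m^d\delta(m)^2+\sum_{j\ge m}j^{d-1}\delta(j)^2\Big)\,,
\]
where $C$ depends only on $d$ and $r$. As $\delta$ is nonincreasing, $\epsilon_m\to0$.

The variables $Y$ and $Y\circ T_x$ are orthogonal for $|x|>2m+r$. Consequently $\E S_n^2=O(|n|)$. Moreover $\E_n(Y\circ T_x)=0$ if $Q_m+x\subset\Lambda_n$, and only $o(|n|)$ sites of $\Lambda_n$ fail this inclusion. So $\limsup_n\|\E_nS_n\|_2^2/|n|\le\epsilon_m$ for every $m$, and Corollary \ref{cor} applies.

\subsection{Proof of Theorem \ref{gibbs}}

For $h+t\in\Theta$, let
\[
K_\Lambda(t)=\log\E_\Lambda e^{t\cdot M_\Lambda}=\log Z_\Lambda(h+t,\xi)-\log Z_\Lambda(h,\xi)-t\cdot\nabla\log Z_\Lambda(h,\xi)\,.
\]
This is finite and nonnegative. It is the relative entropy of $\gamma_\Lambda^h$ with respect to $\gamma_\Lambda^{h+t}$. The key point is that the pressure bounds it in every finite box, with no additive surface error:
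\begin{equation}\label{key}
\E K_k(t)\le D(t)\prod_q(k_q+r)\,.
\end{equation}
The argument uses the superadditivity familiar from the variational principle \cite[Chapter 15]{Ge11}. In the setting of Lemma \ref{sep}, \eqref{dec} gives
\[
\E(e^{t\cdot M_\Lambda}|\G)=\exp\Big(t\cdot\E(M_\Lambda|\G)+\sum_jK_{B_j}(t)\Big)\,.
\]
By Jensen's inequality under $\p_\Lambda$, and since $\E_\Lambda M_\Lambda=0$, we get $K_\Lambda(t)\ge\sum_j\E_\Lambda K_{B_j}(t)$. Using a grid with $\ell=r$, it follows that
\[
\E K_k(t)/N\le\liminf_n\E K_n(t)/|n|\,.
\]
For $\epsilon>0$ small, convexity gives
\[
t\cdot\nabla\log Z_n(h,\xi)\ge\epsilon^{-1}\big(\log Z_n(h,\xi)-\log Z_n(h-\epsilon t,\xi)\big)\,.
\]
Apply \eqref{press} and then let $\epsilon\to0$. We obtain, along cubes,
\begin{equation}\label{bulk}
\limsup_n\E K_n(t)/|n|\le D(t)\,,
\end{equation}
and \eqref{key} follows.

Fix $u\in\R^p$. As $\epsilon\to0$, $2\epsilon^{-2}K_k(\epsilon u)\to\Var_k(u\cdot S_k)$ almost surely. By Fatou's lemma, \eqref{key} and \eqref{theta}, the constant $\theta^2$ of the statistic $(u\cdot f_A)$ satisfies
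\[
\theta^2\le\liminf_{\epsilon\to0}2\epsilon^{-2}D(\epsilon u)<\infty\,.
\]
Polarization gives the existence of $\Sigma$, with $\theta^2=u\cdot\Sigma u$, and the last display gives the comparison with $\nabla^2\psi(h)$.

Put $G_n=M_n/\sqrt{|n|}$. By Theorem \ref{main}, the law of $u\cdot G_n$ under $\p_n$ converges weakly to ${\mathcal N}(0,u\cdot\Sigma u)$, in probability. By the Cram\'er--Wold device, $G_n$ converges in distribution to ${\mathcal N}(0,\Sigma)$. Finally, \eqref{key} and regularity give
\begin{equation}\label{tight}
\limsup_n\E K_n\big(v/\sqrt{|n|}\big)<\infty\quad\text{for every }v\in\R^p\,.
\end{equation}
Since $K_n\ge0$, the variables $\E_ne^{2u\cdot G_n}$ are bounded in probability. For $R>0$,
\[
0\le\E_ne^{u\cdot G_n}-\E_n\min(e^{u\cdot G_n},R)\le R^{-1}\E_ne^{2u\cdot G_n}\,.
\]
Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{mgf}.

\subsection{Proof of Theorem \ref{mle}}

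By \eqref{theta} and \eqref{ident}, $\Sigma$ is positive definite. Let $\kappa_n(u)=K_n(u/\sqrt{|n|})$. Then
\begin{equation}\label{lan}
L_n\big(h+u/\sqrt{|n|}\big)-L_n(h)=u\cdot G_n-\kappa_n(u)\,.
\end{equation}
Every sequence $n\to\infty$ has a subsequence along which, almost surely, \eqref{mgf} holds for all rational $u$. On any bounded subset of ${\mathbb C}^p$, the functions $z\mapsto\E_ne^{z\cdot G_n}$ are holomorphic for $n$ large. They are bounded there by the sum of their values at the vertices of a fixed rational cube. By Vitali's theorem they converge locally uniformly along the subsequence, together with their derivatives. Hence, on every ball, $\kappa_n(u)-\frac12u\cdot\Sigma u$ tends to zero in the $C^2$ norm, in probability.

Since $(G_n)$ is tight, with probability tending to one the function \eqref{lan} has a strict local maximum at a point $\hat u_n=\Sigma^{-1}G_n+o_\p(1)$. By concavity this is its unique global maximum. Therefore $\sqrt{|n|}(\hat h_n-h)=\hat u_n$, and
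\[
I_n(\hat h_n)/|n|=\nabla^2\kappa_n(\hat u_n)=\Sigma+o_\p(1)\,,\qquad 2\big(L_n(\hat h_n)-L_n(h)\big)=G_n\cdot\Sigma^{-1}G_n+o_\p(1)\,.
\]
The three limits follow from that of $G_n$.

Now let $\p$ be only stationary. Invariant events belong to every $\F_{\Lambda^c}$ up to null sets, so almost every ergodic component of $\p$ is a Gibbs measure with parameter $h$. Neither the variables in \eqref{stud} nor their limit laws depend on the component. We conclude by dominated convergence.

\section{Extension to interactions of infinite range}\label{long}

We now allow all finite sets $A$. Let $w_A=e^{\Phi_A}$, where $\Phi_A$ and $f_A$ are bounded, and assume that
\begin{equation}\label{tail}
\rho(\ell):=\sum_{A\ni0,\ \diam A>\ell}\big(\|\Phi_A\|_\infty+\|f_A\|_\infty\big)\quad\text{is finite and}\quad\rho(\ell)=o(\ell^{-d})\,.
\end{equation}
For pair interactions this holds when the couplings are $o(|x|^{-2d})$. Condition \eqref{press} is again satisfied with $\Theta=\R^p$ \cite[Theorem 15.30]{Ge11}. In this section all boxes are cubes, indexed by their side.

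\begin{theorem} Under \eqref{tail}, the conclusions of Theorems \ref{gibbs} and \ref{mle} hold along cubes.
\end{theorem}

\noindent{\bf Proof.} Fix $u\in\R^p$. Let $\Psi_A=\Phi_A+h\cdot f_A$, and let $S$, $M$, $V$, $K$ refer to the real statistic $(u\cdot f_A)$. Take a grid with parameters $k$ and $\ell$, so that $N=(k+\ell)^d$. Call $A$ {\it short} if $\diam A\le\ell$ and {\it long} otherwise. A short set meets at most one block. Put
\[
\epsilon=k^d\sum_{A\ni0,\ A\text{ long}}\big(\|\Psi_A\|_\infty+\|u\cdot f_A\|_\infty\big)\,.
\]
By \eqref{tail} we can choose $\ell_k=o(k)$ so that $\epsilon\to0$ when $\ell=\ell_k$ and $k\to\infty$. For a block $B$, define $\tilde S_B$ and $\tilde\gamma_B$ like $S_B$ and $\gamma_B^h$, but with the short sets only. Then
\begin{equation}\label{comp}
|S_B-\tilde S_B|\le\epsilon\,,\qquad e^{-2\epsilon}\le d\gamma_B^h/d\tilde\gamma_B\le e^{2\epsilon}\,.
\end{equation}

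\noindent{\it Step 1: exponential moments.} Let $U$ be the union of the $m$ blocks in $\Lambda_n$, and let $|t|\le1$. Since $M_n=M_U+\E_UM_n$, Jensen's inequality gives $\E K_n(t)\ge\E K_U(t)$. The density of $\gamma_U^h$ with respect to $\bigotimes_B\tilde\gamma_B$ is at least $e^{-2m\epsilon}$, and $|S_U-\sum_B\tilde S_B|\le m\epsilon$. Using \eqref{comp} for the second inequality,
\[
\E K_U(t)\ge\sum_B\Big(\E\log\tilde\gamma_B(e^{t\tilde S_B})-t\,\E\tilde S_B\Big)-4m\epsilon\ge m\big(\E K_k(t)-8\epsilon\big)\,.
\]
The proof of \eqref{bulk} is unchanged, so $\E K_k(t)\le ND(tu)+8\epsilon$. Taking $\ell=\ell_k$, we get for every real $t$
\begin{equation}\label{tight2}
\limsup_k\E K_k(tk^{-d/2})\le\limsup_kk^dD(tk^{-d/2}u)<\infty\,.
\end{equation}
In particular, by the conditional Markov inequality, $G_n=n^{-d/2}M_n$ is tight.

\medskip

\noindent{\it Step 2: independent blocks.} We use auxiliary variables in the manner of Edwards and Sokal \cite{ES88}. Enlarge the space by independent uniform variables $(\zeta_A)$ on $[0,1]$, independent of $\xi$. A long set $A$ is {\it closed} if $\zeta_A\le\exp(-\Psi_A-\|\Psi_A\|_\infty)$, and {\it open} otherwise. A block is {\it free} if all long sets meeting it are closed. Given $\xi$, the cube $\Lambda_k$ is free with probability $\pi\ge e^{-2\epsilon}$. Almost surely only finitely many open sets meet $U$.

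Let $\G_n$ be generated by the states of the long sets and by the coordinates outside the free blocks of $\Lambda_n$. In the joint law, a closed set contributes the constant factor $e^{-\|\Psi_A\|_\infty}$, and an open set meets no free block. Hence, given $\G_n$, the free blocks are independent with laws $\tilde\gamma_B$. Write
\begin{equation}\label{dec2}
G_n-\E(G_n|\G_n)=W_n+\Delta_n\,,\qquad W_n=n^{-d/2}\sum_{B\text{ free}}\big(\tilde S_B-\tilde\gamma_B(\tilde S_B)\big)\,.
\end{equation}
Here $\Delta_n$ is the centered contribution of the long sets. Changing one free block changes it by at most $2\epsilon n^{-d/2}$. By the Efron--Stein inequality, $\E(\Delta_n^2|\G_n)\le\delta^2$ for $n$ large, where $\delta=2\epsilon N^{-1/2}$.

Let $g=\pi\Var_{\tilde\gamma_{\Lambda_k}}(\tilde S_{\Lambda_k})$. The shift of $(\zeta_A)$ is mixing, so the enlargement creates no new $\Gamma$-invariant events. For the grid in position $s$, Lemma \ref{erg} and Lindeberg's theorem therefore give, in $\LL^1$,
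\begin{equation}\label{clt2}
\E(W_n^2|\G_n)\to\bar g\circ T_s\,,\qquad\E(e^{itW_n}|\G_n)\to e^{-t^2\bar g\circ T_s/2}\,.
\end{equation}

\noindent{\it Step 3: conclusion.} By \eqref{dec2}, $(\E_nG_n^2)^{1/2}\ge(\E_nW_n^2)^{1/2}-\delta$. Use \eqref{clt2} for every $s$, and bound $\E g$ from below by \eqref{comp}. This gives
\begin{equation}\label{chain}
\liminf_n\|G_n\|_2+\delta\ge(g^*)^{1/2}\ge(\E\bar g)^{1/2}\ge e^{-2\epsilon}N^{-1/2}\big(V(\Lambda_k)^{1/2}-\epsilon\big)\,.
\end{equation}
Take $\ell=\ell_k$ and let $k\to\infty$. We find that $\theta^2=\lim_nV(\Lambda_n)/n^d$ exists in $[0,\infty]$, and that $g^*$ and $\E\bar g$ both tend to $\theta^2$.

As in the proof of \eqref{spread}, \eqref{dec2} and \eqref{clt2} give
\[
\limsup_n\E|\E_ne^{itG_n}|\le e^{-t^2g^*/2}+|t|\delta\,.
\]
Since $(G_n)$ is tight, $\theta$ must be finite. As $\bar g\le g^*$, it follows that $\|\bar g-\theta^2\|_1\to0$ when $k\to\infty$. By orthogonality in \eqref{dec2},
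\[
\limsup_n\|G_n-W_n\|_2\le\delta+\Big(\theta^2-\big((\E\bar g)^{1/2}-\delta\big)_+^2\Big)^{1/2}\,,
\]
and this also tends to zero when $k\to\infty$. Arguing as for \eqref{final}, we obtain $\E_ne^{itG_n}\to e^{-\theta^2t^2/2}$ in $\LL^1$.

The matrix $\Sigma$ exists by polarization, and \eqref{mgf} follows as before, with \eqref{tight2} in place of \eqref{tight}. The comparison with $\nabla^2\psi(h)$ follows from \eqref{mgf}, \eqref{tight2} and Fatou's lemma. Finally, under \eqref{ident} and for $u\ne0$, some cube has $V(\Lambda_k)>0$, because $V$ increases with the set. Fixing this $k$ and taking $\ell$ large in \eqref{chain} shows that $\theta>0$. So $\Sigma$ is invertible, and the rest of the proof of Theorem \ref{mle} does not use the range of the interaction. \hfill$\square$

\end{document}
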